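\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar{\varepsilon}}
\newcommand{\Ns}{N^{(\star)}}
\newcommand{\tG}{\theta_{\mathrm{G}}}
\newcommand{\tN}{\theta_{\mathrm{N}}}
\newcommand{\IG}{I_{\mathrm{G}}^{(\star)}}
\newcommand{\IN}{I_{\mathrm{N}}^{(\star)}}

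\title[Subgraph counts in geometric scale-free random graphs]{Short proofs for subgraph counts in\\ geometric scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a geometric inhomogeneous random graph, edges are favored both by large weights and by short distances, and the two effects compete in the formation of small subgraphs. Michielan, Stegehuis and Walter identified the growth exponent of every subgraph count as the value of a finite-dimensional optimization problem. We give a short, self-contained proof of their theorem. The upper bound compares the probability of a subgraph with the objective function, one list of vertices at a time, after which only harmonic sums remain. The lower bound comes from a single explicit event. We also derive their laws of large numbers for Hamiltonian subgraphs from one inequality, which extends the geometric regime to the conjectured range $k<2/(3-\tau)$.
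\end{abstract}

\maketitle

\section{Introduction}

Counts of small subgraphs, or motifs, are a standard way to compare a network with a random graph model \cite{Milo}. For the comparison to be informative, the counts must be understood in models that have both heavy-tailed degrees and high clustering. Hyperbolic random graphs \cite{Krioukov} and geometric inhomogeneous random graphs (GIRGs) \cite{BKL} achieve this by giving each vertex a weight and a position. The price is that edges remain dependent even when all weights are known.

Without geometry, the order of a subgraph count is given by an optimization over degrees \cite{HLS}, and the expected numbers of cliques and cycles are known precisely \cite{JLS}. With geometry, cliques were counted in \cite{BFK,MS}, and limit theorems for cliques, stars and trees in related models appear in \cite{HLO,HOT}. Arbitrary subgraphs of GIRGs were treated by Michielan, Stegehuis and Walter \cite{MSW}. Their main theorem \cite[Theorem 2.7]{MSW} expresses the exponent of the expected count as a maximum over the exponents of the weights and distances. Its proof divides the lists of vertices into classes, estimates the contribution of each class from both sides, and covers all lists by a growing number of classes. The same class-by-class computation is used in \cite{MS25}. We know of no other proof.

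In this paper we prove the upper bound without classes, volume estimates for point configurations, or a covering. A list of vertices has its own exponents, namely the logarithms of its weights and distances, and these are almost feasible for the optimization problem. The inequality ``objective $\le$ optimum $+\,\delta$'' then bounds the probability that the list forms the subgraph, and this bound can be summed one vertex at a time. For the lower bound, it suffices to place the vertices along one tree.

For subgraphs with a Hamiltonian cycle, \cite[Theorem 2.9]{MSW} gives laws of large numbers in two regimes. There, one edge of the cycle is deleted, the weights or their products are ordered, and iterated integrals are estimated separately in each regime. We delete each edge in turn and take a geometric mean. The resulting bound factorizes, so that each regime reduces to a one-dimensional integral. It also closes the gap between the two regimes, as conjectured in \cite{MSW}.

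Several ingredients are borrowed. Attaching each vertex to its nearest predecessor, deleting an edge of the cycle, and the truncated second moment argument all come from \cite{MSW}. The change of variables for odd cycles is used in \cite{JLS,MSW}. The geometric mean bound is a form of Young's convolution inequality, and the upper bound is in the spirit of Laplace's method. We prove everything we use, and no result of these papers is assumed.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. The symbols $O,o,\Omega,\Theta$ refer to $n\to\infty$, and w.h.p.\ means with probability tending to one. Implicit constants, and constants $C$, may depend on the subgraph and on all fixed parameters, but not on $n$ or on the weights and positions.

\subsection{Model}
Fix $d\ge1$, $\tau\in(2,3)$ and $\gamma\in(1,\infty]$. Let $W\ge1$ be a random variable with mean $\mu$ and
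\begin{equation}\label{eq:tail}
\PP(W>x)=c\,x^{1-\tau}(1+o(1))\qquad\text{as }x\to\infty,
\end{equation}
where $c>0$. Each vertex $v\in[n]$ has a weight $w_v$ distributed as $W$ and a uniform position $x_v$ on the torus $\TT^d=\RR^d/\mathbb{Z}^d$, all independently. Distances on $\TT^d$ and $\RR^d$ are measured in the maximum norm. Given the weights and positions, each pair $u,v$ is joined independently with probability
\[
p_{uv}=\varphi(t_{uv}),\qquad t_{uv}=\frac{w_uw_v}{\mu n\|x_u-x_v\|^d},
\]
where $\varphi(t)=1\wedge t^\gamma$ if $\gamma<\infty$, and $\varphi(t)=\mathbf{1}_{\{t>1\}}$ if $\gamma=\infty$. For $\beps\in(0,1)$ put $b_n=n^{1/(\tau-1)}/\beps$ and define the cutoff events
\[
\mathcal{W}_{\beps}=\Big\{\max_v w_v<b_n\Big\},\qquad
\mathcal{E}_{\beps}=\mathcal{W}_{\beps}\cap\Big\{\min_{u\ne v}\|x_u-x_v\|>\beps n^{-1/d}\Big\}.
\]

By \eqref{eq:tail}, $\PP(W\ge a)$ lies between two positive multiples of $a^{1-\tau}$ for all $a\ge1$. Hence there is a constant $K$ such that, for $a\ge1$ and $b\ge2$,
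\begin{equation}\label{eq:weights}
\PP(a\le W\le Ka)\ge a^{1-\tau}/K,\qquad \EE\big[W^{\tau-1};\,W\le b\big]\le K\log b .
\end{equation}
Revealing positions from a root outwards shows that the increments $x_u-x_v$ along the edges of any fixed tree are independent and uniform on $\TT^d$.

\subsection{Subgraph counting}
Let $H$ be a fixed graph on $[k]$ with edge set $E_H$. A \emph{list} is a sequence $\bv=(v_1,\dots,v_k)$ of distinct vertices. Let $N^{(\mathrm{sub})}(H)$ count the lists for which $v_iv_j$ is an edge whenever $ij\in E_H$. Let $N^{(\mathrm{ind})}(H)$ count those for which $v_iv_j$ is an edge exactly when $ij\in E_H$. Throughout, $\star\in\{\mathrm{sub},\mathrm{ind}\}$, and $\Ns(H;M)$ is the count restricted to a set $M$ of lists. Given the weights and positions, $\bv$ is counted with probability $q(\bv)=h^{(\star)}\big((t_{v_iv_j})_{i<j}\big)$, where
\[
h^{(\mathrm{sub})}(t)=\prod_{ij\in E_H}\varphi(t_{ij}),\qquad
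h^{(\mathrm{ind})}(t)=h^{(\mathrm{sub})}(t)\prod_{ij\notin E_H}\big(1-\varphi(t_{ij})\big).
\]
We call $(\star,\gamma)=(\mathrm{ind},\infty)$ the \emph{induced threshold case}. In this case some graphs cannot occur at all (see Section~\ref{sec:discussion}), so it has to be excluded from all lower bounds.

\subsection{Organization of the paper}
Section~\ref{sec:results} states the results. The main one, Theorem~\ref{thm:total}, is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:conc} treats concentration in the optimal classes, and Section~\ref{sec:specific} treats Hamiltonian subgraphs.

\section{Results}\label{sec:results}

Write $\theta=(\balpha,\bbeta)$, with one coordinate $\alpha_i$ for each vertex of $H$ and one coordinate $\beta_{ij}=\beta_{ji}$ for each pair of vertices. The optimization problem of \cite{MSW} is to maximize
\begin{equation}\label{eq:f}
f_H(\theta)=k+(1-\tau)\sum_{i=1}^k\alpha_i+d\sum_{j=2}^k\min_{i<j}\beta_{ij}
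+\gamma\sum_{ij\in E_H}\min(\alpha_i+\alpha_j-d\beta_{ij}-1,\,0)
\end{equation}
over the set $\mathcal{F}$ defined by
\begin{equation}\label{eq:F}
0\le\alpha_i\le\frac1{\tau-1},\qquad -\frac1d\le\beta_{ij}\le0,\qquad
\beta_{ij}\le\beta_{is}\vee\beta_{sj}\quad(i,j,s\text{ distinct}).
\end{equation}
If $\star=\mathrm{ind}$, we add the constraints
\begin{equation}\label{eq:nonedge}
\alpha_i+\alpha_j\le1+d\beta_{ij}\qquad(ij\notin E_H).
\end{equation}
If $\gamma=\infty$, the last sum in \eqref{eq:f} is replaced by the constraints
\begin{equation}\label{eq:edge}
\alpha_i+\alpha_j\ge1+d\beta_{ij}\qquad(ij\in E_H).
\end{equation}
A point is \emph{feasible} if it satisfies all the constraints that apply, and $f_H^*$ denotes the maximum of $f_H$ over feasible points. The geometric point $\tG\equiv(0,-1/d)$ and the non-geometric point $\tN\equiv(1/2,0)$ are always feasible, and
\[
f_H(\tG)=1,\qquad f_H(\tN)=k(3-\tau)/2 .
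\]

\subsection{Optimal subgraphs}
For $\eps\in(0,1)$, let $M_\eps^\theta$ be the class of lists for which all the ratios $w_{v_i}/n^{\alpha_i}$ and $\|x_{v_i}-x_{v_j}\|/n^{\beta_{ij}}$ lie in $[\eps,1/\eps]$. The first result corresponds to \cite[Theorem 2.5]{MSW}. Some restriction on $\eps$ is necessary, since $M_\eps^{\tN}$ is empty for $\eps>1/2$.

\begin{theorem}\label{thm:classes}
Exclude the induced threshold case, and suppose that $\theta^*\in\{\tG,\tN\}$ is the unique maximizer. For every sufficiently small $\eps$ there are $c_1,c_2>0$ such that w.h.p.
\[
c_1n^{f_H^*}\le \Ns(H;M_\eps^{\theta^*})\le c_2n^{f_H^*}.
\]
Moreover, $\Ns(H;M_\eps^{\theta})/\Ns(H;M_\eps^{\theta^*})\to0$ in probability for every $\theta\in\mathcal{F}\setminus\{\theta^*\}$.
\end{theorem}

\subsection{Total subgraph counts}
The main theorem is \cite[Theorem 2.7]{MSW}, together with a version in which only the weights are cut off.

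\begin{theorem}\label{thm:total}
Let $H$ be any fixed graph.
\begin{enumerate}
\item[(i)] Outside the induced threshold case, $\displaystyle\liminf_{n\to\infty}\EE[\Ns(H)]/n^{f_H^*}>0$.
\item[(ii)] For all $\beps\in(0,1)$ and $\delta>0$,
\[
\EE\big[\Ns(H)\mid\mathcal{E}_{\beps}\big]=O(n^{f_H^*+\delta})
\qquad\text{and}\qquad
\EE\big[\Ns(H)\mid\mathcal{W}_{\beps}\big]=O(n^{f_H^*+\delta}).
\]
\end{enumerate}
\end{theorem}

We have $\PP(\mathcal{W}_{\beps})\to\exp(-c\beps^{\,\tau-1})$, which is close to one for small $\beps$. So the second bound in (ii) and Markov's inequality show that, for every $\delta>0$, w.h.p.\ $\Ns(H)\le n^{f_H^*+\delta}$.

\subsection{Results on particular subgraph classes}
Let $W_1,\dots,W_k$ be independent copies of $W$, put $z_1=0$, and define
\begin{align}
\IG(H)&=\EE\int_{(\RR^d)^{k-1}}h^{(\star)}\bigg(\Big(\frac{W_iW_j}{\mu\|z_i-z_j\|^d}\Big)_{i<j}\bigg)\dd z_2\cdots\dd z_k,\label{eq:IG}\\
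\IN(H)&=\big(c(\tau-1)\big)^k\int_{(0,\infty)^k}\prod_{i=1}^ky_i^{-\tau}\int_{(\TT^d)^k}h^{(\star)}\bigg(\Big(\frac{y_iy_j}{\mu\|x_i-x_j\|^d}\Big)_{i<j}\bigg)\dd\bx\dd\by.\label{eq:IN}
\end{align}

\begin{theorem}\label{thm:ham}
Let $H$ have $k\ge3$ vertices and contain a Hamiltonian cycle.
\begin{enumerate}
\item[(i)] If $k<2/(3-\tau)$, then $\tG$ is the unique maximizer and $\Ns(H)/n\to\IG(H)$.
\item[(ii)] If $k>2/(3-\tau)$ and $k$ is odd, then $\tN$ is the unique maximizer and $\Ns(H)/n^{k(3-\tau)/2}\to\IN(H)$.
\end{enumerate}
The convergence holds in $L^1$, and hence in probability. The limits are finite, and they are positive outside the induced threshold case.
\end{theorem}

\subsection{Discussion}\label{sec:discussion}

\subsubsection*{The phase transition}
In \cite[Theorem 2.9]{MSW}, part (i) is obtained under the stronger condition $k<1+1/(3-\tau)$, and the threshold $2/(3-\tau)$ is conjectured. It cannot be improved, because $f_H(\tN)>f_H(\tG)$ for larger $k$. We do not determine the limits for $k=2/(3-\tau)$ or for even $k>2/(3-\tau)$. Nor do we revisit the results of \cite{MSW} on trees and on solving the optimization problem numerically.

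\subsubsection*{The cutoff event}
The event $\mathcal{E}_{\beps}$ is treated as likely in \cite{MSW}, but it is rare. Indeed, $m$ separated points forbid a volume of at least $m\beps^{\,d}/n$ to the next point, so that
\[
\PP(\mathcal{E}_{\beps})\le\prod_{m<n}\big(1-m\beps^{\,d}/n\big)\le e^{-\beps^{\,d}(n-1)/2}.
\]
Unconditional estimates therefore do not transfer directly to the conditioned model. Our proof avoids this issue, since its bound holds for every separated configuration of positions.

\subsubsection*{The induced threshold case}
This exclusion cannot be removed, as the familiar smallest-disk argument for disk graphs shows. Let $\gamma=\infty$ and $a_u=(w_u/\sqrt{\mu n})^{1/d}$, so that $u$ and $u'$ are adjacent exactly when $\|x_u-x_{u'}\|<a_ua_{u'}$. Take a lightest vertex $v$ of an induced subgraph, and consider its neighbors in that subgraph. Those with $a_u\ge2a_v$ form a clique, because $a_v(a_u+a_{u'})\le a_ua_{u'}$. The others lie in $4^d$ half-open cubes of side $a_v^2$, each of which gives a clique. Thus $v$ has at most $4^d+1$ pairwise non-adjacent neighbors. The complete tripartite graph with parts of size $4^d+3$ is therefore never induced, although it is Hamiltonian, has odd order, and has $f_H^*\ge1$.

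\section{Proofs for generic subgraphs}\label{sec:generic}

\subsection{Upper bound}\label{sec:upper}
Put $\rho_{uv}=1\vee n\|x_u-x_v\|^d$.

\begin{lemma}\label{lem:pointwise}
Fix $\beps\in(0,1)$ and $\delta>0$. For all large $n$, every list $\bv$ with weights at most $b_n$ satisfies
\begin{equation}\label{eq:pointwise}
q(\bv)\le n^{f_H^*+\delta-1}\,\prod_{i=1}^kw_{v_i}^{\tau-1}\,\prod_{j=2}^k\sum_{i<j}\frac1{\rho_{v_iv_j}} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\bv=(1,\dots,k)$ and $q(\bv)>0$. Define the exponents $\theta(\bv)=(\balpha,\bbeta)$ of the list by $n^{\alpha_i}=w_i$ and $n^{1+d\beta_{ij}}=\rho_{ij}$. Since the weights and $\mu$ are at least $1$, we have $p_{ij}\le(1\wedge w_iw_j/\rho_{ij})^\gamma$ for finite $\gamma$. Using this, or $q(\bv)\le1$ if $\gamma=\infty$, we read off from \eqref{eq:f} that
\begin{equation}\label{eq:objective}
n\,q(\bv)\prod_{i=1}^kw_i^{1-\tau}\prod_{j=2}^k\min_{i<j}\rho_{ij}\le n^{f_H(\theta(\bv))}.
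\end{equation}

Next, $1\le w_i\le b_n$, $1\le\rho_{ij}\le n$ and $\rho_{ij}\le2^d(\rho_{is}\vee\rho_{sj})$. As $q(\bv)>0$, every non-edge of $H$ has $w_iw_j\le\mu\rho_{ij}$ if $\star=\mathrm{ind}$, and every edge has $w_iw_j\ge\rho_{ij}$ if $\gamma=\infty$. Taking logarithms, we see that $\theta(\bv)$ violates no constraint by more than $C/\log n$.

The points that violate no constraint by more than $\eta$ form a compact set, which decreases to the feasible set as $\eta\downarrow0$. Since $f_H$ is continuous, $f_H(\theta(\bv))\le f_H^*+\delta$ for all large $n$, uniformly in the list. Insert this in \eqref{eq:objective}, and use $1/\min_{i<j}\rho_{ij}\le\sum_{i<j}1/\rho_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}(ii)]
We sum \eqref{eq:pointwise} over all lists. Under either conditioning, the weights are independent of each other and of the positions, and each is distributed as $W$ given $W<b_n$. By \eqref{eq:weights}, the first product has mean $O(\log^kn)$.

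On $\mathcal{E}_{\beps}$, the cubes of side $r=\beps n^{-1/d}$ centered at the vertices are disjoint. If the $m$th nearest vertex to $u$ is at distance $s$, then $m$ of these cubes lie within distance $s+r/2\le3s/2$ of $x_u$. Hence $mr^d\le(3s)^d$, and so
\[
\sum_{v\ne u}\frac1{\rho_{uv}}\le\Big(\frac3{\beps}\Big)^d\sum_{m<n}\frac1m=O(\log n)\qquad\text{for every }u.
\]
Summing the second product over $v_k,v_{k-1},\dots,v_1$, in this order, gives $O(n\log^{k-1}n)$.

Given only $\mathcal{W}_{\beps}$, the positions are independent and uniform, and
\[
\EE\big[1/\rho_{uv}\mid x_u\big]\le2^d\int_0^1\frac{\dd s}{1\vee ns}=O\Big(\frac{\log n}n\Big).
\]
Integrating over $x_{v_k},\dots,x_{v_2}$ and summing over the at most $n^k$ lists again gives $O(n\log^{k-1}n)$. Both conditional means are thus $O(n^{f_H^*+\delta}\log^{2k-1}n)$, and $\delta>0$ was arbitrary.
\end{proof}

\subsection{Lower bound}\label{sec:lower}
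Theorem~\ref{thm:total}(i) is the following lemma, applied to a maximizer.

\begin{lemma}\label{lem:lower}
Exclude the induced threshold case, and let $\theta$ be feasible. For all sufficiently small $\eps$ we have $\EE[\Ns(H;M_\eps^\theta)]=\Omega(n^{f_H(\theta)})$.
\end{lemma}

\begin{proof}
For a constant $\lambda>0$ to be chosen, put
\[
a_i=1\vee\lambda n^{\alpha_i}=\Theta(n^{\alpha_i}),\qquad r_{ij}=n^{\beta_{ij}}\vee(\lambda n)^{-1/d}=\Theta(n^{\beta_{ij}}).
\]
For large $n$ we have $r_{ij}\le1$, and $r_{ij}\le r_{is}\vee r_{sj}$ by \eqref{eq:F}. Form a tree on $[k]$ by joining each $j\ge2$ to an index $j'<j$ that minimizes $\beta_{j'j}$. If $i<j$ and $i\ne j'$, then $r_{j'j}\le r_{ij}$, so $r_{ij'}\le r_{ij}\vee r_{jj'}=r_{ij}$, and therefore $r_{ij}=r_{ij'}\vee r_{j'j}$. By induction on $j$, the number $r_{ij}$ is the largest value of $r$ on the edges of the tree path from $i$ to $j$.

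Let $B$ be the event that $a_i\le w_i\le Ka_i$ for all $i\in[k]$ and $\|x_j-x_{j'}\|\le r_{j'j}/2$ for $2\le j\le k$. By \eqref{eq:weights} and the independence of the increments,
\begin{equation}\label{eq:B}
\PP(B)=\Omega\Big(\prod_{i=1}^kn^{(1-\tau)\alpha_i}\prod_{j=2}^k\min_{i<j}n^{d\beta_{ij}}\Big).
\end{equation}
Given $B$, the difference $x_i-x_j$ is a sum of fewer than $k$ independent increments of length at most $r_{ij}/2$, one of which is uniform on a cube of side $r_{ij}$. So its length is at most $kr_{ij}$, and it is less than $r_{ij}/(2k^2)$ with probability at most $k^{-2d}$. By a union bound, with probability at least $\PP(B)/2$ the event $B$ occurs and
\[
r_{ij}/(2k^2)\le\|x_i-x_j\|\le kr_{ij}\qquad\text{for all }i<j\le k.
\]
On this event $(1,\dots,k)\in M_\eps^\theta$ for small $\eps$, and $t_{ij}$ equals $a_ia_j/(nr_{ij}^d)$ up to constant factors that do not depend on $\lambda$.

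Suppose that $\gamma<\infty$. If $\lambda\le1$, a pair that satisfies \eqref{eq:nonedge} has
\[
a_ia_j\le1\vee\lambda n^{\alpha_i+\alpha_j}\le1\vee\lambda n^{1+d\beta_{ij}}=\lambda nr_{ij}^d .
\]
We fix $\lambda$ so small that $p_{ij}\le1/2$ for all such pairs. Each edge of $H$ is then present with probability $\Theta(n^{\gamma\min(\alpha_i+\alpha_j-d\beta_{ij}-1,0)})$. If instead $\gamma=\infty$, then $\star=\mathrm{sub}$, and \eqref{eq:edge} gives $a_ia_j/(nr_{ij}^d)\ge\lambda^2$ on edges whenever $\lambda\ge1$. We fix $\lambda$ so large that all edges are present. In both cases, multiplying these probabilities by \eqref{eq:B} and by the number $\Theta(n^k)$ of lists gives $\Omega(n^{f_H(\theta)})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:total}.

\subsection{Concentration in the optimal classes}\label{sec:conc}
The next lemma is the second moment estimate of \cite[Lemma 3.1]{MSW}.

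\begin{lemma}\label{lem:var}
For $\theta\in\{\tG,\tN\}$ and $\eps\in(0,1)$, the count $\Ns(H;M_\eps^\theta)$ has mean $O(n^{f_H(\theta)})$ and variance $o(n^{2f_H(\theta)})$.
\end{lemma}

\begin{proof}
Consider one list, or two intersecting lists, using $m$ vertices in total. For each $m$ there are $O(n^m)$ choices. If the lists belong to $M_\eps^{\tG}$, then all $m$ vertices lie within distance $n^{-1/d}/\eps$ of a common vertex of the lists, which has probability $O(n^{1-m})$. If they belong to $M_\eps^{\tN}$, then all $m$ weights are at least $\eps\sqrt n$, which has probability $O(n^{m(1-\tau)/2})$. Taking $m=k$ bounds the mean. Disjoint lists contribute independently, and intersecting lists have $m\le2k-1$. So the variance is $O(n)$ for $\tG$ and $O(n^{(2k-1)(3-\tau)/2})$ for $\tN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The first claim follows from Lemmas~\ref{lem:lower} and~\ref{lem:var} and Chebyshev's inequality. For the second, take $\beps=\eps$ in the proof of Lemma~\ref{lem:pointwise}, and note that $\theta(\bv)=\theta+O(1/\log n)$ for $\bv\in M_\eps^\theta$. If $\theta$ is infeasible, all these lists have $q(\bv)=0$ for large $n$. Otherwise they satisfy \eqref{eq:pointwise} with $f_H(\theta)<f_H^*$ in place of $f_H^*$. Summing as in Section~\ref{sec:upper} gives $\EE[\Ns(H;M_\eps^\theta)]=o(n^{f_H^*})$, and Markov's inequality finishes the proof.
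\end{proof}

\section{Proofs for specific subgraphs}\label{sec:specific}

We now prove Theorem~\ref{thm:ham}. To compute the counts we may label $H$ so that it contains the edges $\{i,i+1\}$, with indices modulo $k$. Let $\bar q(\bw)$ be the average of $q(1,\dots,k)$ over the positions, for fixed weights $\bw=(w_1,\dots,w_k)$. Then $\EE[\Ns(H)]=(1+o(1))\,n^k\,\EE[\bar q(\bw)]$.

\begin{lemma}\label{lem:cycle}
For all $n$ and $\bw$,
\[
\bar q(\bw)\le C\prod_{i=1}^k\Big(1\wedge\frac{w_iw_{i+1}}n\Big)^{1-1/k}.
\]
\end{lemma}

\begin{proof}
Since $\gamma>1$, for every $s>0$ we have
\begin{equation}\label{eq:marginal}
\int_{\RR^d}\varphi\big(s/\|z\|^d\big)\dd z=2^ds\int_0^\infty\varphi(1/t)\dd t=Cs .
\end{equation}
So the average $\bar p_i$ of $p_{i,i+1}$ over the positions is at most $1\wedge Cw_iw_{i+1}/n$. Deleting the edge $\{\ell,\ell+1\}$ from the cycle leaves a path, whose increments are independent. Hence $\bar q(\bw)\le\prod_{i\ne\ell}\bar p_i$ for each $\ell\in[k]$. Take the geometric mean of these $k$ inequalities.
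\end{proof}

\subsection*{Geometric regime \texorpdfstring{$k<2/(3-\tau)$}{k<2/(3-tau)}}
Fix the weights. For $i<k$ write $x_{i+1}-x_i=n^{-1/d}\xi_i$ with $\xi_i\in[-n^{1/d}/2,n^{1/d}/2)^d$, and put $z_j=\xi_1+\dots+\xi_{j-1}$. Then $n^{k-1}\bar q(\bw)$ is the integral of $q(1,\dots,k)$ over the $\xi_i$. For fixed $\xi_1,\dots,\xi_{k-1}$ and large $n$, the integrand equals the one in \eqref{eq:IG}. It is bounded by $\prod_{i<k}\varphi\big(w_iw_{i+1}/(\mu\|\xi_i\|^d)\big)$, which is integrable by \eqref{eq:marginal}. Thus $n^{k-1}\bar q(\bw)$ converges to the integral inside the expectation in \eqref{eq:IG}. By Lemma~\ref{lem:cycle},
\[
n^{k-1}\bar q(\bw)\le C\prod_{i=1}^kw_i^{2-2/k}.
\]
The right side has finite mean, because $2-2/k<\tau-1$ is equivalent to $k<2/(3-\tau)$. Dominated convergence gives $\EE[\Ns(H)]/n\to\IG(H)<\infty$.

\subsection*{Non-geometric regime \texorpdfstring{$k>2/(3-\tau)$}{k>2/(3-tau)}}
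Let $Y$ have density $c(\tau-1)y^{-\tau}$ on $y>c^{1/(\tau-1)}$, and let $g(y)=\inf\{x:\PP(W>x)\le cy^{1-\tau}\}$. Then $g(Y)$ is distributed as $W$. By \eqref{eq:tail}, $g(y)\le Cy$ and $g(y)/y\to1$ as $y\to\infty$. Substituting $w_i=g(\sqrt n\,y_i)$ gives
\[
n^{k(\tau-1)/2}\,\EE[\bar q(\bw)]=\big(c(\tau-1)\big)^k\int\bar q\big(g(\sqrt n\,y_1),\dots,g(\sqrt n\,y_k)\big)\prod_{i=1}^ky_i^{-\tau}\dd\by,
\]
where the domain of integration increases to $(0,\infty)^k$. For fixed $\by$, the factor $\bar q$ converges to the inner integral in \eqref{eq:IN}, by bounded convergence. (If $\gamma=\infty$, the jump of $\varphi$ affects only a null set of positions.) By Lemma~\ref{lem:cycle}, this factor is at most $C\prod_i(1\wedge y_iy_{i+1})^{1-1/k}$.

Put $u_i=y_iy_{i+1}$. In logarithmic coordinates this map is linear, with determinant $1-(-1)^k$, which equals $2$ since $k$ is odd. Therefore
\[
\int_{(0,\infty)^k}\prod_{i=1}^ky_i^{-\tau}(1\wedge y_iy_{i+1})^{1-1/k}\dd\by
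=\frac12\bigg(\int_0^\infty u^{(1-\tau)/2}(1\wedge u)^{1-1/k}\,\frac{\mathrm{d}u}u\bigg)^k .
\]
This is finite, because $1-1/k>(\tau-1)/2$ is equivalent to $k>2/(3-\tau)$. Dominated convergence gives $\EE[\Ns(H)]/n^{k(3-\tau)/2}\to\IN(H)<\infty$.

\subsection*{Concentration around the mean}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Let $(\theta^*,I)$ be $(\tG,\IG(H))$ in case (i) and $(\tN,\IN(H))$ in case (ii). Put
\[
X=n^{-f_H(\theta^*)}\Ns(H),\qquad X_\eps=n^{-f_H(\theta^*)}\Ns(H;M_\eps^{\theta^*})\le X .
\]
We have shown that $\EE X\to I$. Inserting the indicator of $M_\eps^{\theta^*}$ in the same limits shows that $\EE X_\eps\to I_\eps$, where $I_\eps$ is the integral \eqref{eq:IG} or \eqref{eq:IN} with all rescaled weights and distances restricted to $[\eps,1/\eps]$. By monotone convergence, $I_\eps\uparrow I$ as $\eps\downarrow0$. Lemma~\ref{lem:var} gives $\Var X_\eps\to0$, so that
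\[
\EE|X-I|\le\EE[X-X_\eps]+\EE|X_\eps-I_\eps|+(I-I_\eps)\longrightarrow2(I-I_\eps).
\]
Letting $\eps\downarrow0$ proves the convergence in $L^1$.

Now exclude the induced threshold case. Lemma~\ref{lem:lower}, applied to $\theta^*$, gives $I>0$. Let $\theta\ne\theta^*$ be feasible. For fixed $\eps$ and $\eps'$, the classes $M_{\eps'}^\theta$ and $M_\eps^{\theta^*}$ are disjoint for large $n$. Hence
\[
\limsup_{n\to\infty}\,n^{-f_H(\theta^*)}\,\EE\big[\Ns(H;M_{\eps'}^\theta)\big]\le I-I_\eps .
\]
As $\eps$ is arbitrary, the left side is zero, and Lemma~\ref{lem:lower} forces $f_H(\theta)<f_H(\theta^*)$. So $\theta^*$ is the unique maximizer. This argument uses only the counts, and so applies to any labeling of $H$. Finally, the problem in the induced threshold case is obtained from the one for $(\mathrm{sub},\infty)$ by adding constraints that $\theta^*$ satisfies, so $\theta^*$ is its unique maximizer too.
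\end{proof}

\end{document}
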